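# Chernoff-Hoeffding Bounds for Markov Chains: Optimal Exponents and Extremal Chains

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how well the total variation mixing time controls the large deviations of a general (irreversible) finite Markov chain. Let $X=\sum_{i=1}^t f_i(V_i)$ be the total weight of a $t$-step walk, where the $f_i$ take values in $[0,1]$ and their stationary means average to $\mu$. We show that $X$ deviates to $(1\pm\delta)\mu t$ with probability at most $O(1+\delta)\exp(-h_\sigma(1\pm\delta)\,\mu t/T)$, where $h_\sigma$ is an explicit compound Poisson rate function. The bound is uniform in the initial distribution, and the means may differ.

If any two $T$-step distributions are within distance $\theta$, then $\sigma=\theta/(1-\theta)$, and the exponent is exactly optimal for every $T$, $\theta$ and $\delta$. If $T$ is the $\varepsilon$-mixing time, the best $\sigma$ is $\varepsilon/(1-\varepsilon)+\varepsilon^{1/(2\varepsilon)+O(1)}$. For $\varepsilon=1/8$ and small $\delta$, the upper tail constant $1/72$ of Chung, Lam, Liu and Mitzenmacher becomes $0.38886\ldots$, and no constant above $7/18=0.38888\ldots$ is possible.

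We also construct one chain that dominates, for all convex test functions, every chain with given mixing time and means. The tail bounds extend to continuous time.

## 1 Introduction

This paper concerns the sharp form of Chernoff-Hoeffding bounds for random walks when only the mixing time is known. We begin with discrete time.

Let $M$ be an ergodic Markov chain on a finite set $V$, with stationary distribution $\pi$. Let $(V_1,\dots,V_t)$ be a walk started from a distribution $\varphi$. Given $f_i:V\to[0,1]$, put $X=\sum_i f_i(V_i)$. Suppose that all $f_i$ have stationary mean $\mu$, and that $T$ is the $\varepsilon$-mixing time for some $\varepsilon\le1/8$. Chung, Lam, Liu and Mitzenmacher [3] proved that
$$
\Pr[|X-\mu t|\ge\delta\mu t]\le c\,\|\varphi\|_\pi\exp\!\big(-\min\{\delta,\delta^2\}\,\mu t/(72T)\big),\tag{1}
$$
where $\|\varphi\|_\pi^2=\sum_x\varphi(x)^2/\pi(x)$. They asked whether the dependence on $T$ remains optimal as $\varepsilon\to0$, and they left the case of unequal means open.

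The best subsequent constants that we know of are those supplied by the spectral expansion $\lambda$. Sharp spectral inequalities are due to León and Perron [11], Fan, Jiang and Sun [4], and Jiang, Sun and Fan [8]. Combined with the estimate $\lambda(M^T)\le\sqrt{2\varepsilon}$ and the averaging step of [3], the last of these gives the exponent $\delta^2\mu t/(6(1-\mu)T)$ for $\varepsilon=1/8$ and small $\delta$. Saks, Srinivasan and Valieva [15] recently reached the same exponent through product moments. Coupling methods (Samson [16], Paulin [13]) do not need a stationary start, but they lose constant factors in the exponent.

We go beyond these results in two ways.

First, we find the exponent. Passing through $\lambda$ costs a square root, so we work with total variation distance throughout. The resulting bound is that of a Poisson number of clusters, each consisting of a geometric number of blocks of $T$ steps. A chain with $T+1$ states matches it. The proof also removes both the factor $\|\varphi\|_\pi$, which can be arbitrarily large, and the assumption of equal means.

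Second, for prescribed means we identify a worst chain. It dominates in convex order at every walk length. Comparison with an extremal chain goes back to Kahale [9] and León and Perron [11] in the spectral setting. Under a mixing time constraint, both the chain and the proof are different.

## 2 Preliminaries

Distributions are row vectors and functions are column vectors. We write $\nu(g)=\sum_x\nu(x)g(x)$ and $\operatorname{osc}g=\max g-\min g$, and $\|\cdot\|$ is total variation distance. Set
$$
d(k)=\max_x\|M^k(x,\cdot)-\pi\|,\qquad \bar d(k)=\max_{x,y}\|M^k(x,\cdot)-M^k(y,\cdot)\|.
$$
The $\varepsilon$-mixing time is $T(\varepsilon)=\min\{k:d(k)\le\varepsilon\}$. We use the following standard facts (see [12, Chapter 4]):

- $d\le\bar d\le2d$ and $\bar d(k+l)\le\bar d(k)\bar d(l)$;
- $|\nu(g)-\nu'(g)|\le\|\nu-\nu'\|\operatorname{osc}g$;
- $M^k$ contracts oscillations, and distances between distributions, by the factor $\bar d(k)$.

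**Definition 2.1 (Rate function).** For $\sigma\ge0$, $-1<\beta<1/\sigma$ and $x\ge0$, let
$$
\Lambda_\sigma(\beta)=\frac{\beta}{1-\sigma\beta},\qquad h_\sigma(x)=\sup_\beta\,\{x\ln(1+\beta)-\Lambda_\sigma(\beta)\}.
$$

Write $R=1/(1-\sigma\beta)$. For $x>0$ the supremum is attained where $(1+\beta)R^2=x$, so the optimal $\beta$ has the sign of $x-1$. Solving gives
$$
h_\sigma(x)=x\ln\frac{x}{R^2}-\frac xR+R,\qquad R=\frac{1+\sqrt{1+4\sigma(1+\sigma)x}}{2(1+\sigma)}.
$$
In particular, $h_0(x)=x\ln x-x+1$ is the classical Chernoff exponent, $h_\sigma(0)=1/(1+\sigma)$, and
$$
h_\sigma(1+\delta)=\frac{\delta^2}{2(1+2\sigma)}+O(|\delta|^3).\tag{2}
$$
The function $e^{\Lambda_\sigma(s-1)}$ is the generating function of a Pólya–Aeppli variable, that is, a Poisson sum of geometric variables. Its mean is $1$ and its variance is $1+2\sigma$. Such laws are familiar as limits for visits to small sets [5].

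**Definition 2.2 (Envelope).** A chain $N$ with stationary distribution $\pi$ has a *$(\sigma,c)$-envelope* if there are numbers $a_k,c_k\ge0$, with $\sum_{k\ge1}a_k\le\sigma$ and $\sum_{k\ge1}c_k\le c$, such that
$$
\max N^kg\le(1+c_k)\,\pi(g)+a_k\max g\qquad\text{for all } g\ge0,\ k\ge1.
$$

## 3 Optimal Bounds for Discrete Time Markov Chains

For $0<\varepsilon<1/2$ and an integer $K\ge0$, put
$$
L=\Big\lfloor\frac1{2\varepsilon}\Big\rfloor,\qquad \sigma(K)=\frac{\varepsilon}{1-\varepsilon}+\frac{\varepsilon^{K+2}}{(1-\varepsilon)(1-2\varepsilon)}.
$$

**Theorem 3.1.** *Let $(V_1,\dots,V_t)$ be a walk on an ergodic chain $M$, started from any distribution $\varphi$. Let $f_i:V\to[0,1]$, $\mu=\frac1t\sum_i\pi(f_i)$ and $X=\sum_if_i(V_i)$. Let $T\ge1$, and assume one of the following.*

*(a) $\bar d(T)\le\theta<1$, and $\sigma_+=\sigma_-=\theta/(1-\theta)$.*

*(b) $d(T)\le\varepsilon\le1/8$, and $\sigma_+=\sigma(L-1)$, $\sigma_-=\sigma(L-4)$.*

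*Then*

1. $\Pr[X\ge(1+\delta)\mu t]\le\frac32(1+\delta)\exp\big(-h_{\sigma_+}(1+\delta)\,\mu t/T\big)$ *for $\delta\ge0$;*
2. $\Pr[X\le(1-\delta)\mu t]\le e^2\exp\big(-h_{\sigma_-}(1-\delta)\,\mu t/T\big)$ *for $0\le\delta\le1$.*

*If $\varphi=\pi$, both leading factors can be replaced by $1$. Under (b), item 1 holds for every $\varepsilon<1/2$.*

We discuss the statement before proving it.

**Sharpness of the exponent.** The following converse is proved in Appendix A.

**Theorem 3.2.**

*(i) Fix $T\ge1$, $\theta\in(0,1)$, $\gamma>0$, and $x\ge0$ with $x\neq1$. There is an ergodic chain on $T+1$ states with $\bar d(T)\le\theta<d(T-1)$, and a single $\{0,1\}$-valued weight function, with the following property. For the stationary walk and all large $t$, the event $X\ge x\mu t$ (if $x>1$) or $X\le x\mu t$ (if $x<1$) has probability at least*
$$
\exp\big(-(h_{\theta/(1-\theta)}(x)+\gamma)\,\mu t/T\big).
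$$

*(ii) Let $\varepsilon\le1/8$. Under (b), neither item of Theorem 3.1 holds with $\sigma_\pm\le\frac{\varepsilon}{1-\varepsilon}+\frac12\varepsilon^{L+3}$, even if the right side is multiplied by an arbitrary constant.*

Thus under (a), the coefficient of $\mu t/T$ cannot be increased for any $T$, $\theta$ or $\delta\ne 0$.

**The role of the threshold $\varepsilon$.** With $\theta=\varepsilon$, the chain in part (i) has $T(\varepsilon)=T$. So under (b) no exponent above $h_{\varepsilon/(1-\varepsilon)}$ is possible. Since $h_\sigma\le h_0$, the order $\mu t/T$ remains optimal for fixed $\delta$ as $\varepsilon\to0$. This answers the question in [3].

It is natural to guess that $\sigma=\varepsilon/(1-\varepsilon)$ is the exact answer under (b). Part (ii) disproves this. It also shows that a correction of size $\varepsilon^{L+O(1)}$, as in Theorem 3.1, is necessary. We do not determine the correction exactly.

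**Comparison with earlier bounds.** For $\varepsilon=1/8$ we have $\sigma_+=\frac17+\frac1{21504}$ and $\sigma_-=\frac16$. By (2), the coefficient of $\delta^2\mu t/T$ for small $\delta$, uniformly in $\mu$, is as follows.

| [3] | [8], [15] | Lower tail here | Upper tail here | Limit from Theorem 3.2(i) |
|---|---|---|---|---|
| $1/72$ | $1/6$ | $3/8$ | $0.38886\ldots$ | $7/18=0.38888\ldots$ |

Section 3.3 improves on [8, 15] for each fixed $\mu$ as well. In the format of (1), we obtain for $\varepsilon\le1/8$ and every $\varphi$
$$
\Pr[X\ge(1+\delta)\mu t]\le2e^{-\min\{\delta,\delta^2\}\mu t/(4T)},\qquad \Pr[X\le(1-\delta)\mu t]\le e^{2-3\delta^2\mu t/(8T)}.\tag{3}
$$

*Proof (of Theorem 3.1).* Let $N=M^T$. We use two claims, which are proved afterwards.

**Claim 3.1.** *If every row of $N$ is within $\varepsilon<1/2$ of $\pi$, then $N$ has a $\big(\sigma(K),\frac{K\varepsilon}{1-2\varepsilon}\big)$-envelope for every integer $K\ge0$.*

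**Claim 3.2.** *Suppose $N$ has a $(\sigma,c)$-envelope, and let $\tau=\sum_{k\ge1}\bar d(kT)$. Let $(W_1,\dots,W_n)$ be a walk on $N$ from any initial distribution. For $f_j:V\to[0,1]$, put $Y=\sum_jf_j(W_j)$, $\mu_j=\pi(f_j)$ and $m=\sum_j\mu_j$. Then*
$$
\mathrm E(1+\beta)^Y\le C\,e^{m\Lambda_\sigma(\beta)}
$$
*in each of the following cases.*

1. *$0\le\beta<1/\sigma$ and $c\le\frac12$. Here $C=(1+c)(1+\beta)/(1-\sigma\beta)$.*
2. *$-1<\beta\le0$, and either $\tau\le\sigma$ or $(c+\tau)(1+\tau)\le\frac12$. Here $C=e^2$.*

*For a stationary walk, $C=1$ in both cases.*

We first check the hypotheses of Claim 3.2. Under (a) we have $\tau\le\theta/(1-\theta)$, and $a_k=\bar d(kT)$, $c_k=0$ is an envelope.

Under (b) we use Claim 3.1. For every $\varepsilon<1/2$, the choice $K=L-1$ gives $c\le1/2$. For $\varepsilon\le1/8$, the choice $K=L-4$ and the bound $\tau\le2\varepsilon/(1-2\varepsilon)$ give
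$$
(c+\tau)(1+\tau)\le\frac{(L-2)\varepsilon}{(1-2\varepsilon)^2}\le\frac{1-4\varepsilon}{2(1-2\varepsilon)^2}\le\frac12 .
$$

Next we apply the averaging device of Hoeffding [6], as in [3]. For $1\le k\le T$, let $X^{(k)}$ be the weight collected at times congruent to $k$ modulo $T$, and let $m^{(k)}$ be its stationary mean. Each $X^{(k)}$ is the weight of a walk on $N$, and $\sum_km^{(k)}=\mu t$. By convexity of the exponential and Claim 3.2,
$$
\mathrm E\big[(1+\beta)^{X/T}\big]e^{-\Lambda_\sigma(\beta)\mu t/T}\le\frac1T\sum_{k=1}^T\mathrm E\big[(1+\beta)^{X^{(k)}}\big]e^{-m^{(k)}\Lambda_\sigma(\beta)}\le C.\tag{4}
$$
Markov's inequality and optimization over $\beta$ give both exponents. For the upper tail, the optimal $\beta$ satisfies $(1+\beta)R\le(1+\beta)R^2=1+\delta$, so $C\le\frac32(1+\delta)$. ∎

To obtain the first bound in (3), use (4) with $\varepsilon=1/8$ and $K=0$, so that $\sigma=1/6$ and $c=0$. Take $\beta=0.6\min\{\delta,1\}$, which gives $C<2$. For $\delta\le1$, the inequality $\ln(1+\beta)\ge2\beta/(2+\beta)$ yields
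$$
(1+\delta)\ln(1+\beta)-\Lambda_{1/6}(\beta)\ge\frac{0.6\,\delta^2(0.6-0.1\delta)}{(1+0.3\delta)(1-0.1\delta)}\ge\frac{\delta^2}4 .
$$
For $\delta\ge1$ the left side grows with slope $\ln1.6>1/4$.

The second bound in (3) follows from $\Lambda_\sigma(e^{-r}-1)\le-r+(1+2\sigma)r^2/2$ for $r\ge0$. This holds because the Pólya–Aeppli law is compound Poisson with positive jumps.

### 3.1 Mixing Time vs. Envelopes

*Proof (of Claim 3.1).* Let $g\ge0$ with $\max g=1$, and put $o_k=\operatorname{osc}N^kg$. For $k\ge1$ we have pointwise
$$
|N^kg-\pi(g)|\le\varepsilon\,o_{k-1}.\tag{5}
$$
Hence $o_k\le2\varepsilon o_{k-1}$. Since $N^kg\ge0$, also $o_k\le\varepsilon o_{k-1}+\pi(g)$.

Use the second estimate for $k\le K$ and the first for $k>K$. This gives $o_k\le A_k+B_k\pi(g)$, where $(A_0,B_0)=(1,0)$ and
$$
(A_k,B_k)=\begin{cases}(\varepsilon A_{k-1},\ \varepsilon B_{k-1}+1),&k\le K,\\(2\varepsilon A_{k-1},\ 2\varepsilon B_{k-1}),&k>K.\end{cases}
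$$
Summing,
$$
\sum_{k\ge0}A_k=\frac{1-\varepsilon^K}{1-\varepsilon}+\frac{\varepsilon^K}{1-2\varepsilon}=\frac{\sigma(K)}\varepsilon,\qquad\sum_{k\ge0}B_k\le\frac K{1-2\varepsilon}.
$$
By (5), we may take $a_k=\varepsilon A_{k-1}$ and $c_k=\varepsilon B_{k-1}$. ∎

### 3.2 Controlling the Moment Generating Function

We prove case 1 of Claim 3.2 here and case 2 in Appendix B. Both begin with the convexity bound $(1+\beta)^f\le1+\beta f$ for $f\in[0,1]$.

We expand the resulting product by telescoping, as in Khas'minskii's lemma [10] and Rio's inequalities for uniformly mixing sequences [14]. The main point is that the terms $c_k$ cost nothing in the exponent, as long as their sum is at most $1/2$.

*Proof (of Claim 3.2, case 1).* Define
$$
g_j(x)=\mathrm E\Big[\prod_{i=j+1}^n(1+\beta f_i(W_i))\,\Big|\,W_j=x\Big],\qquad Z_j=\pi\big((1+\beta f_j)g_j\big),\qquad Z_{n+1}=1.
$$
Then $\pi(g_j)=Z_{j+1}$ and $Z_j-Z_{j+1}=\beta\pi(f_jg_j)\ge0$. Put
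$$
\ell_j=\ln\frac{Z_j}{Z_{j+1}},\qquad z_j=1-e^{-\ell_j},\qquad q_j=\frac{\max g_j}{Z_{j+1}},
$$
with $z_j=q_j=0$ for $j>n$.

**The effect of the starting state.** Telescoping the product gives
$$
g_j=1+\sum_{i>j}N^{i-j}(\beta f_ig_i).
$$
The function $\beta f_ig_i$ has mean $Z_i-Z_{i+1}=z_iZ_i$ and maximum at most $\beta q_iZ_{i+1}$. Apply the envelope to each term. Since $1+\sum_{i>j}(Z_i-Z_{i+1})=Z_{j+1}$, and $Z_i\le Z_{j+1}$ for $i>j$, we get
$$
q_j\le1+\sum_{k\ge1}c_kz_{j+k}+\beta\sum_{k\ge1}a_kq_{j+k}.
$$
Let $r_0=1$ and $r_k=\beta\sum_{l=1}^ka_lr_{k-l}$, so that $\sum_kr_k\le R=1/(1-\sigma\beta)$. Backward induction on $j$ gives
$$
q_j\le\sum_{k\ge0}r_k\Big(1+\sum_{l\ge1}c_lz_{j+k+l}\Big)\le R(1+\kappa_j),\qquad\kappa_j=\sum_{k\ge1}c'_kz_{j+k}.\tag{6}
$$
Here $c'_k=R^{-1}\sum_{l=1}^kr_{k-l}c_l$, and $\sum_kc'_k\le c\le1/2$.

**Summing the increments.** By (6),
$$
e^{\ell_j}-1=\frac{\beta\pi(f_jg_j)}{Z_{j+1}}\le\beta R\mu_j(1+\kappa_j).
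$$
Since $\beta R=\Lambda_\sigma(\beta)$, it follows that $\mu_j\Lambda_\sigma(\beta)\ge(e^{\ell_j}-1)(1-\kappa_j)$.

The sequences $e^{\ell_j}-1$ and $z_j$ are nonnegative and similarly ordered. By the rearrangement inequality, $\sum_j(e^{\ell_j}-1)z_{j+k}\le\sum_j(e^{\ell_j}-1)z_j$ for every $k\ge1$. Therefore
$$
m\Lambda_\sigma(\beta)\ge\sum_j(e^{\ell_j}-1)\Big(1-\frac{z_j}2\Big)=\sum_j\sinh\ell_j\ge\sum_j\ell_j=\ln Z_1 .
$$
This proves the stationary bound. For any other start, (6) gives
$$
\mathrm E(1+\beta)^Y\le(1+\beta)\max g_1\le(1+\beta)R(1+c)Z_1 .
$$
∎

### 3.3 The Extremal Chain for Prescribed Means

The coefficient in Theorem 3.1 is uniform in $\mu$. We now fix the means and look for the worst chain.

For $0<\varepsilon<1/2$ and $u\in[0,1]$, let
$$
\alpha(u)=\varepsilon\min\Big\{1,\frac u{1-u}\Big\},\qquad\omega(u)=1-\alpha(1-u).
$$
Both functions are nondecreasing, and $\alpha\le\varepsilon<1-\varepsilon\le\omega$.

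Define a chain $(U_j)$ on $[0,1]$ as follows. From state $u$, draw a uniform point of $[0,1]$, and move to it if it lies in $(\alpha(u),\omega(u))$. Otherwise move to $\alpha(u)$ if $u\le1/2$, and to $\omega(u)$ if $u>1/2$.

If $U_1$ is uniform, then for bounded measurable $g$,
$$
\mathrm E\big[\mathbf 1\{U_1\le u\}\,g(U_2)\big]=(1-u)\int_0^{\alpha(u)}g+u\int_0^{\omega(u)}g.\tag{7}
$$
It suffices to check this for continuous $g$. Both sides vanish at $u=0$. Both have derivative $\int_\alpha^\omega g+\frac{\varepsilon}{1-u}g(\alpha)$ for $u<1/2$, and $\int_\alpha^\omega g+\frac\varepsilon u g(\omega)$ for $u>1/2$. Taking $u=1$ shows that the uniform law is stationary.

**Theorem 3.3.** *Suppose $d(T)\le\varepsilon<1/2$ and $\mu_i=\pi(f_i)\in(0,1)$. For $1\le k\le T$, let $S_k=\sum_j\mathbf 1\{U_j\le\mu_{k+(j-1)T}\}$, summed over $j\ge1$ with $k+(j-1)T\le t$. Then*
$$
\mathrm E\,\psi(X)\le\frac1T\sum_{k=1}^T\mathrm E\,\psi(TS_k)\tag{8}
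$$
*in each of the following cases:*

1. *$\varphi=\pi$, $U_1$ is uniform, and $\psi$ is convex;*
2. *$\varphi$ is arbitrary, $U_1=0$, and $\psi$ is convex and nondecreasing;*
3. *$\varphi$ is arbitrary, $U_1=1$, and $\psi$ is convex and nonincreasing.*

*Conversely, let $T=1$, let all means equal $\mu$, and put $\mu_0=\varepsilon^3/(1-\varepsilon)^2$. If $\mu_0\le\mu\le1-\mu_0$, then one finite ergodic chain with $d(1)\le\varepsilon$, suitably started, gives equality in each case for all $t$ and $\psi$. For the remaining $\mu$, the same holds with $d(1)\le\varepsilon+\mu_0$.*

For $\varepsilon=1/8$ we have $\mu_0=1/392$. The converse is proved in Appendix C.

The proof of (8) also covers time-inhomogeneous chains whose steps preserve $\pi$ and whose $T$-step transitions are all within $\varepsilon$ of $\pi$. In that class the converse extends to every $T$ dividing $t$: let the extremal chain move once every $T$ steps. For homogeneous chains with $T>1$ and a fixed $\mu$, we do not determine the exact worst case.

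Related comparison theorems of Hu and Pan [7] and Ansari and Ritter [1] require stochastic monotonicity of the dominated chain. Our chains have no such structure, so we rearrange the states separately at each level of the sum.

*Proof (of (8)).* By convexity, $\psi(X)\le\frac1T\sum_k\psi(TX^{(k)})$. So it suffices to treat one walk $W_1,\dots,W_n$ on $N=M^T$, with weights $f_i$ of mean $\mu_i$.

Given the walk, draw independent Bernoulli variables with means $f_i(W_i)$, and let $B_{\ge i}$ be the sum of those with index at least $i$. By Jensen's inequality, we may replace the total weight by $B_{\ge1}$. Put $S_{\ge i}=\sum_{l=i}^n\mathbf 1\{U_l\le\mu_l\}$, with $U$ stationary.

For $G:V\to[0,1]$, define
$$
\Phi(G;u)=\int_0^1\min\{u,\pi(G>z)\}\,dz .
$$
This is the maximum of $\pi(\chi G)$ over all $\chi:V\to[0,1]$ with $\pi(\chi)=u$. The maximum is attained by filling the states in decreasing order of $G$. For integers $j\ge0$, let
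$$
G_{i,j}(x)=\Pr[B_{\ge i}>j\mid W_i=x],\qquad\Phi^*_{i,j}(u)=\Pr[U_i\le u,\ S_{\ge i}>j].
$$
We prove by backward induction on $i$ that
$$
\sum_{j\ge0}\Phi(G_{i,j};u_j)\le\sum_{j\ge0}\Phi^*_{i,j}(u_j)\qquad\text{whenever }0\le u_0\le u_1\le\dots\le1.\tag{9}
$$
Both sides vanish for $i=n+1$. For the inductive step, put $H_j=NG_{i+1,j}$ and $H_{-1}=1$. Then $G_{i,j}=f_iH_{j-1}+(1-f_i)H_j$.

**The effect of a weight.** Choose $\chi_j$ attaining $\Phi(G_{i,j};u_j)$, and set $\chi_{-1}=0$ and $u_{-1}=0$. For $j\ge-1$, let
$$
e_j=\min\{u_j,\mu_i\}-\pi(f_i\chi_j)\ge0,\qquad w_j=\operatorname{median}\{u_j,\mu_i,u_{j+1}\}.
$$
The sequence $w_j$ is nondecreasing. The function $f_i\chi_{j+1}+(1-f_i)\chi_j$ takes values in $[0,1]$ and has mean $w_j+e_j-e_{j+1}$. Collecting the coefficient of each $H_j$ in $\sum_j\pi(\chi_jG_{i,j})$ gives
$$
\sum_{j\ge0}\Phi(G_{i,j};u_j)\le\sum_{j\ge-1}\Phi(H_j;\,w_j+e_j-e_{j+1}).
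$$
The concave function $\Phi(H_j;\cdot)$ has the supergradient $p_j=\int_0^1\mathbf 1\{\pi(H_j>z)>w_j\}\,dz$ at $w_j$. Since $H_j$ decreases and $w_j$ increases with $j$, the $p_j$ are nonincreasing, and they are eventually zero. As $e_{-1}=0$,
$$
\sum_{j\ge-1}p_j(e_j-e_{j+1})=\sum_{j\ge0}e_j(p_j-p_{j-1})\le0 .
$$
Hence
$$
\sum_{j\ge0}\Phi(G_{i,j};u_j)\le w_{-1}+\sum_{j\ge0}\Phi(H_j;w_j).\tag{10}
$$

**The effect of a transition.** Let $\chi:V\to[0,1]$ have mean $u$, and let $A\subseteq V$ have $\pi(A)=v$. The function $N\mathbf 1_A$ takes values in $[0,1]$, has mean $v$, and stays within $\varepsilon$ of $v$. Therefore
$$
\pi(\chi\,N\mathbf 1_A)\le\min\big\{u,\ v,\ uv+\varepsilon\min\{u,1-u\}\big\}=(1-u)\min\{v,\alpha(u)\}+u\min\{v,\omega(u)\}.
$$
Let $\xi$ be uniform on $[0,1]$. Put $\Theta(u)=\omega(u)$ if $\xi\le u$, and $\Theta(u)=\alpha(u)$ otherwise. Integrating the last bound over the level sets of $G$ gives
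$$
\Phi(NG;u)\le\mathrm E_\xi\,\Phi(G;\Theta(u)).
$$

**Closing the induction.** For each $\xi$, the map $\Theta$ is nondecreasing. So the inductive hypothesis applies to the sequence $\Theta(w_j)$, and the right side of (10) is at most
$$
w_{-1}+\sum_{j\ge0}\mathrm E_\xi\,\Phi^*_{i+1,j}(\Theta(w_j))=\sum_{j\ge-1}\Pr[U_i\le w_j,\ S_{\ge i+1}>j]=\sum_{j\ge0}\Phi^*_{i,j}(u_j).
$$
The first equality is (7). The second holds because $[0,w_j]$ is the disjoint union of $[0,\min\{\mu_i,u_{j+1}\}]$ and the possibly empty interval $(\mu_i,u_j]$. This proves (9).

Taking $u_j=\mathbf 1\{j\ge l\}$ in (9) gives $\mathrm E(B_{\ge1}-l)_+\le\mathrm E(S_{\ge1}-l)_+$ for the stationary walks and all integers $l\ge0$. The two means are equal, so case 1 follows.

For case 2, fix a state $x$ and take $u_j=u\,\mathbf 1\{j\ge l\}$, where $0<u\le\min\{\pi(x),\varepsilon,\mu_1,\dots,\mu_n\}$. Since $\Phi(G;u)\ge uG(x)$, we get
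$$
\mathrm E[(B_{\ge1}-l)_+\mid W_1=x]\le\mathrm E[(S_{\ge1}-l)_+\mid U_1\le u].
$$
All points of $[0,u]$ return to $[0,u]$ with probability $u+\varepsilon$, have the same transition law outside it, and receive the same weights. So we may replace the condition $U_1\le u$ by $U_1=0$, which proves case 2. Case 3 follows from the symmetry $f_i\mapsto1-f_i$, $U\mapsto1-U$. ∎

**A closed form.** Let all means equal $\mu$, put $\hat\mu=\min\{\mu,1-\mu\}$, and let $\beta\ge0$. In the notation of Section 3.2, set $\Delta_j=\max|g_j-Z_{j+1}|$. We have $\pi(f_jg_j)\le\mu Z_{j+1}+\hat\mu\Delta_j$ and $\Delta_{j-1}\le\varepsilon\operatorname{osc}((1+\beta f_j)g_j)$. Thus, coordinatewise,
$$
\begin{pmatrix}Z_j\\ \Delta_{j-1}\end{pmatrix}\le\begin{pmatrix}1+\mu\beta&\hat\mu\beta\\ \varepsilon\beta&\varepsilon(2+\beta)\end{pmatrix}\begin{pmatrix}Z_{j+1}\\ \Delta_j\end{pmatrix},\qquad \begin{pmatrix}Z_{n+1}\\ \Delta_n\end{pmatrix}=\begin{pmatrix}1\\0\end{pmatrix}.
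$$
For the chain $U$ with $\varepsilon\le\mu\le1-\varepsilon$, this is an equality. Indeed, $g_j$ then equals $Z_{j+1}\pm\Delta_j$ on the two halves of $[0,1]$.

Let $\rho(\beta)$ be the largest eigenvalue of the matrix. Then $Z_1\le\rho(\beta)^n$, and averaging as in (4) gives $\mathrm E_\pi(1+\beta)^{X/T}\le\rho(\beta)^{t/T}$. Expanding, $\ln\rho(e^r-1)=\mu r+vr^2/2+O(r^3)$, where
$$
v=\mu(1-\mu)+\frac{2\varepsilon\hat\mu}{1-2\varepsilon}.\tag{11}
$$
The lower tail follows by using $1-f_i$. At $\varepsilon=1/8$ we get $v\le\frac53\mu(1-\mu)$ for every $\mu$, in place of the $3\mu(1-\mu)$ given by [8, 15].

### 3.4 Continuous Time

For a continuous time chain with transition matrices $M(s)$, define $d$ and $\bar d$ using $M(s)$.

**Theorem 3.4.** *Let $(V_s)$ be an ergodic continuous time chain on $V$, and let $f_s:V\to[0,1]$ be measurable in $s$. Then Theorem 3.1 holds for every real $T>0$, with $X=\int_0^tf_s(V_s)\,ds$ and $\mu=\frac1t\int_0^t\pi(f_s)\,ds$.*

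*Proof.* Write $X=\int_0^TX^{(s)}ds$, where $X^{(s)}$ is the sum of $f_{s+jT}(V_{s+jT})$ over $j\ge0$ with $s+jT<t$. Each $X^{(s)}$ is the weight of a walk on $N=M(T)$. Repeat (4) with $\frac1T\int_0^T$ in place of $\frac1T\sum_k$. ∎

## A Construction of Chains That Match the Exponent

*Proof (of Theorem 3.2(i)).* Consider the following chain on $\{0,1,\dots,T\}$, with parameters $p,\vartheta\in(0,1)$.

- From $0$, move to $1$ with probability $p$, and otherwise stay.
- From $1\le j<T$, move to $j+1$.
- From $T$, move to $1$ with probability $\vartheta$, and otherwise to $0$.

Let $f$ be the indicator of $\{1,\dots,T\}$. The chain is ergodic, and $\mu=T\pi(T)=Tp/(1-\vartheta+Tp)$. As $p\to0$, we have $\bar d(T)\to\vartheta$ and $d(T-1)\to1$. So the mixing conditions hold for every $\vartheta<\theta$ once $p$ is small.

Put $\sigma=\vartheta/(1-\vartheta)$. By continuity of $h_\sigma(x)$ in $\sigma$, it suffices to match $h_\sigma(x)$ as $p\to0$.

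For $x=0$, we have $\Pr[X=0]=\pi(0)(1-p)^{t-1}$, and $p\sim(1-\vartheta)\mu/T=h_\sigma(0)\mu/T$, as required.

For $x>0$, choose $x'>0$ near $x$ and slightly farther from $1$. Let $\beta$ be optimal for $h_\sigma(x')$, and put $s=1+\beta$. Then $\vartheta s<1$, $R=(1-\vartheta)/(1-\vartheta s)$ and $sR^2=x'$.

We compare with the same chain run with parameters $(sRp,\vartheta s)$. Write $\pi'$ and $\mu'$ for its stationary distribution and mean. Then $\mu'/\mu\to x'$ as $p\to0$. Its relative entropy per step with respect to the original chain is
$$
H=\pi'(0)\,\mathrm{KL}(sRp\,\|\,p)+\pi'(T)\,\mathrm{KL}(\vartheta s\,\|\,\vartheta),
$$
where $\mathrm{KL}$ is binary relative entropy. As $p\to0$,
$$
\frac{HT}{\mu}\to(1-\vartheta)\big(sR\ln(sR)-sR+1\big)+x'\big(\vartheta s\ln s-(1-\vartheta s)\ln R\big).
$$
Since $(1-\vartheta)sR=(1-\vartheta s)x'$ and $(1-\vartheta)(sR-1)=\beta R$, this limit equals $x'\ln s-\beta R=h_\sigma(x')$.

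Now fix a small $p$, and apply the ergodic theorem to the second chain. With probability tending to $1$, the tail event holds and the log-likelihood ratio of the path is $t(H+o(1))$. So under the original chain the event has probability at least $e^{-t(H+o(1))}$. Taking $x'$ close enough to $x$ finishes the proof. ∎

*Proof (of Theorem 3.2(ii)).* Suppose that either tail bound holds with parameter $\sigma$ for a stationary chain with $T=1$ and a fixed weight $f$. By the central limit theorem for finite chains, $(X-\mu t)/\sqrt t$ tends to a centered normal law with variance
$$
v=2\pi(fF)-\operatorname{Var}_\pi f,\qquad\text{where } F-MF=f-\mu,\quad\pi(F)=0 .
$$
Put $\delta=z/\sqrt t$, let $t\to\infty$, and then let $z\to\infty$. By (2), the assumed bound forces
$$
v\le(1+2\sigma)\mu.\tag{12}
$$

We construct a chain that violates (12). Let $J=L+2$. By the intermediate value theorem, there is $q\in(\varepsilon,2\varepsilon)$ with $q(1-q^J)=\varepsilon$. Put $\mu=q^J$. Define $\pi(j)=(1-q)q^j$ for $0\le j<J$, and $\pi(J)=\mu$. The transitions are as follows.

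- From $j<J$, move to $j+1$ with probability $\varepsilon$, and otherwise to $0$.
- From $J$, move according to $\pi$ with mass $\varepsilon$ transferred from $0$ to $J$.

The chain is ergodic, and the identity $\varepsilon/q+\mu=1$ shows that $\pi$ is stationary. A row $j<J$ exceeds $\pi$ by $q-\varepsilon=q\mu$ at $0$, and by at most $\varepsilon-\mu$ at $j+1$. Hence $d(1)\le\varepsilon$.

Let $f$ be the indicator of $J$. The equations for $F$ at the states below $J$ give $F(j)-F(j-1)=\mu\varepsilon^{-j}$ for $1\le j\le J$. Since $\pi(F)=0$,
$$
-F(0)=\mu\sum_{j=1}^J(q/\varepsilon)^j\ge J\mu .
$$
The equation at $J$ reads $(1-\varepsilon)F(J)=1-\mu-\varepsilon F(0)$. Using $2\varepsilon J>1+2\varepsilon$ and $\mu>\varepsilon^J$, we obtain
$$
\frac v\mu=2F(J)-(1-\mu)\ge\frac{1+\varepsilon+\mu(2\varepsilon J-1-\varepsilon)}{1-\varepsilon}>1+\frac{2\varepsilon}{1-\varepsilon}+\varepsilon^{L+3}.
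$$
This contradicts (12) for the stated values of $\sigma$. ∎

**Remark.** At the customary threshold $\varepsilon=1/4$, Theorem 3.1 gives $\sigma_+=3/8$, and no smaller value is possible. Indeed, by (11), the extremal chain with $\mu=1/4$ has $v/\mu=7/4$, so (12) forces $\sigma\ge3/8$.

## B The Bound for the Lower Tail

*Proof (of Claim 3.2, case 2).* Let $b=-\beta$, and assume $b>0$. We condition one step at a time, in the spirit of [2]. Let $\eta_1$ be the initial distribution, and define
$$
y_j=b\,\eta_j(f_j),\qquad\nu_j(x)=\frac{\eta_j(x)(1-bf_j(x))}{1-y_j},\qquad\eta_{j+1}=\nu_jN .
$$
With $Q=\sum_jy_j^2$, we have
$$
\mathrm E(1-b)^Y\le\mathrm E\prod_j\big(1-bf_j(W_j)\big)=\prod_j(1-y_j)\le\exp\Big(-\sum_jy_j-\frac Q2\Big).\tag{13}
$$

Write $\eta_j=(1-y_j)\nu_j+y_j\zeta_j$, where $\zeta_j$ is a distribution. Iterating gives
$$
\pi-\eta_i=(\pi-\eta_1)N^{i-1}+\sum_{j<i}y_j(\zeta_j-\nu_j)N^{i-j}.\tag{14}
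$$
Put $D_i=\|\eta_i-\pi\|$, $\tau_0=1$, and $\tau_k=\bar d(kT)$ for $k\ge1$. Then
$$
D_i\le\tau_{i-1}D_1+\sum_{j<i}\tau_{i-j}y_j,\qquad b\mu_i\le y_i+bD_i.\tag{15}
$$
We claim that under either hypothesis,
$$
bm\le(1+b\sigma)\Big(\sum_jy_j+\frac Q2+2D_1\Big).\tag{16}
$$
Together with (13), this gives $\mathrm E(1-b)^Y\le e^{2D_1}e^{m\Lambda_\sigma(-b)}$. That suffices, since $D_1\le1$ always and $D_1=0$ for a stationary walk.

If $\tau\le\sigma$, summing (15) gives $bm\le(1+b\sigma)\sum_jy_j+b(1+\sigma)D_1$. This implies (16).

Now suppose $(c+\tau)(1+\tau)\le1/2$, so that $\tau\le1/2$. For $j<i$, the envelope gives
$$
(\zeta_j-\nu_j)(N^{i-j}f_i)=\big(\zeta_j(N^{i-j}f_i)-\mu_i\big)+(\pi-\eta_{j+1})(N^{i-j-1}f_i)\le a_{i-j}+c_{i-j}\mu_i+\tau_{i-j-1}D_{j+1}.
$$
Apply (14) to $bf_i$, sum over $i$, and use $b\mu_i\le y_i+D_i$. This yields
$$
bm\le(1+b\sigma)\sum_jy_j+(1+\tau)D_1+\sum_{j<i}c_{i-j}\,y_j(y_i+D_i)+(1+\tau)\sum_{j<n}y_jD_{j+1}.
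$$
By the Cauchy–Schwarz inequality, $\sum_jy_jy_{j+k}\le Q$ for every integer $k$, where indices are restricted to $\{1,\dots,n\}$. So (15) gives $\sum_jy_jD_{j+k}\le\tau(D_1+Q)$ for $k\ge1$. The last two terms above therefore total at most
$$
(c+\tau)(1+\tau)(Q+D_1)\le\tfrac12(Q+D_1).
$$
Since $1+\tau\le3/2$, (16) follows. ∎

## C Construction of a Finite Extremal Chain

We prove the converse in Theorem 3.3. By symmetry, assume $\mu\le1/2$.

Let $\varepsilon_1=\varepsilon$ and $\varepsilon_{k+1}=\alpha(\varepsilon_k)$. This sequence decreases to $0$, and
$$
\varepsilon_3\le\mu_0=\frac{\varepsilon\,\varepsilon_2}{1-\varepsilon}\le\varepsilon_2 .
$$
Cut $[0,1]$ at $\mu$, at $1-\varepsilon$, and at every $\varepsilon_k\ge\min\{\mu,\varepsilon\}$. Call the resulting intervals *cells*, and take them closed on the right. The first cell is $[0,\min\{\mu,\varepsilon\}]$, and the last is $(1-\varepsilon,1]$.

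Define a chain on the cells by $N(I,J)=\Pr[U_2\in J\mid U_1\in I]$, with $U_1$ uniform. Let $f$ indicate the cells contained in $[0,\mu]$. The distribution $\pi(I)=|I|$ is positive and stationary. Every row gives positive mass to each cell in $(\varepsilon,1-\varepsilon]$, so $N$ is ergodic.

**The cells visited by $U$ form a walk on $N$.** Call a measure *flat* if it is a multiple of Lebesgue measure on each cell other than the first and the last.

All points of the first cell have flat transition laws, with the same cell masses. The same holds for the last cell. For every cut point $u$, each of $\alpha(u)$ and $\omega(u)$ is either a cut point or lies in an end cell. So by (7), the uniform law on any cell also has a flat image.

Thus flatness is preserved by a step of $U$ and by restriction to a cell, and the cell masses of a flat measure evolve according to $N$. The three initial laws in Theorem 3.3 are flat. Hence $X$ has the same law as $S_1$ in each case.

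**Distance to stationarity.** The distance of row $I$ from $\pi$ is its total deficit $\sum_J(|J|-N(I,J))_+$. For the two end cells, this equals $\varepsilon$.

If $\mu\ge\varepsilon$, then from any point the next cell has law $\pi$ with mass $\varepsilon$ moved from one end cell to the other. So $d(1)\le\varepsilon$.

Now let $\mu<\varepsilon$. The row of the middle cell $(\varepsilon,1-\varepsilon]$ gives mass $1-2\varepsilon$ to that cell and mass $\varepsilon$ to the last cell. Its deficit lies in $[0,\varepsilon]$, so it is at most $\varepsilon$.

It remains to treat cells $I=(u,u']$ with $\mu\le u<u'\le\varepsilon$. For these, either $u=\mu$ or $u\le\varepsilon_2$. By (7), the next state has density

- $0$ on $[0,\alpha(u)]$ and on the last cell;
- $(1-u)/(u'-u)\ge1$ on $(\alpha(u),\alpha(u')]$;
- $1$ on $(\alpha(u'),1-\varepsilon]$.

So the deficit is at most $\varepsilon+\alpha(u)$. If $\mu<\mu_0$, then $u\le\varepsilon_2$, and the deficit is at most $\varepsilon+\varepsilon_3\le\varepsilon+\mu_0$.

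If $\mu\ge\mu_0$, then $\varepsilon u\le\mu(1-\varepsilon)$ for both possibilities for $u$. Hence $\alpha(u)\le\mu$, and apart from the last cell only the first can be deficient. If $\alpha(u')\le\mu$, the first cell receives mass $\mu+\varepsilon$. Otherwise it receives
$$
\frac{\mu(1-u)-\varepsilon u}{u'-u}\ge\frac{\mu(\varepsilon-u)}{u'-u}\ge\mu .
$$
In both cases it has no deficit, so $d(1)\le\varepsilon$. ∎
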